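\documentclass{amsart}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title{Factorizations of birational toric maps along subvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Suppose that $X_1$ and $X_2$ are nonsingular complete toric varieties of dimension $n$ over a field $k$, containing the same torus. All maps of toric varieties in this paper restrict to the identity on the torus. An iterated blow up of $X_i$ is a variety obtained from $X_i$ by a finite sequence of blow ups of orbit closures.

Oda's strong factorization conjecture \cite{O} asks for a diagram
\begin{equation}\label{eq1}
\begin{array}{ccccc}
&&Z&&\\
&\swarrow&&\searrow&\\
X_1&&&&X_2
\end{array}
\end{equation}
in which $Z$ is an iterated blow up of both $X_1$ and $X_2$.

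Suppose that $Z\rightarrow X_i$ is any proper morphism from a nonsingular toric variety, and that $W\subset Z$. We call $Z\rightarrow X_i$ {\bf factorable along} $W$ if some open neighborhood of $W$ is also an open subset of an iterated blow up of $X_i$. We call it {\bf locally factorable} if it is factorable along each point. This is a real restriction when $n\ge 3$ (\cite{Sa}, \cite{Sh}). The conjecture asks that both arrows of (\ref{eq1}) be factorable along all of $Z$.

The conjecture is classical for $n=2$. Tschinkel and Zhang \cite{TZ} have recently proven it for $n=3$, and it is open for $n\ge 4$. Two weaker global statements hold in all dimensions. One allows blow ups and blow downs in any order (\cite{Mo}, \cite{W}). The other, due to Adiprasito and Pak \cite{AP}, allows weighted blow ups and singular varieties.

Ordinary blow ups, in the right order, are known to suffice along a single valuation. For a monomial valuation with rationally independent values, this was shown by Christensen \cite{Ch} when $n=3$, and by Karu \cite{K} and by Cutkosky and Srinivasan \cite{CS} for all $n$. Together with local monomialization \cite{C2}, it gives Abhyankar's local factorization conjecture in characteristic zero.

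The local rings produced for different valuations need not lie on one variety. As Cutkosky shows in \cite{C1} and \cite{C2}, compactness of the space of valuations turns such local theorems into global diagrams, but the scheme at the top may fail to be separated. This leaves the following question, which we will call the ``patching problem''. Is there a diagram (\ref{eq1}) in which $Z$ is a nonsingular complete {\it variety} and both arrows are locally factorable? Oda's conjecture predicts that there is. We know of no earlier answer for any $n\ge 4$.

In this paper we solve the patching problem for toric varieties of every dimension, over every field, in a stronger form (Theorem \ref{TheoremGeom}):

\smallskip
{\it There is a diagram (\ref{eq1}) with $Z$ nonsingular and projective, such that both arrows are factorable along every point of $Z$, and along every orbit closure in $Z$ of dimension at most three.}
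\smallskip

For $n=3$ this is the theorem of \cite{TZ}, which we use and do not reprove. It is needed only for the orbit closures of dimension exactly three. For $n=4$ the statement covers every invariant prime divisor. Moreover, for any given $r$, we can then choose $Z$ so that it covers every connected union of at most $r$ such divisors (Theorem \ref{TheoremFour}). The patching problem for toroidal modifications is solved in Theorem \ref{TheoremToroidal}.

We do not prove Oda's conjecture itself, as our iterated blow ups depend on the chosen subvariety. Theorem \ref{TheoremConverse} shows that the number three cannot be increased, in any dimension, without proving the conjecture for fourfolds.

The main step is Theorem \ref{TheoremCones} of Section 2, a simultaneous version of the matrix factorization theorem of \cite{CS}. As in \cite{CS}, we regard a blow up as a column addition, solve a smaller problem in a quotient lattice, and lift the column additions back. This covers the intersection of two cones by finitely many cones which can be reached from both. We cut these cones until they no longer overlap. They then fail to form a fan only along their boundaries, where we meet the same problem in lower dimension. In Section 3 a second application of projection and lifting passes from points to subvarieties.

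Three of our devices come from earlier work. The passage to the smallest rational subspace in Lemma \ref{LemmaCover} follows a reduction of W{\l}odarczyk recorded in \cite{K}. Coning from an interior point, to absorb a subdivision of the boundary, is used in \cite{AP}. Lemma \ref{LemmaCut}, and its use to obtain projectivity, are due to De Concini and Procesi \cite{DP}.

\section{Cone Factorization}

Suppose that $N$ is a lattice of rank $n$. All cones in $N_{\bf R}$ are rational polyhedral, and all fans are finite. A cone $\sigma=\langle u_1,\ldots,u_r\rangle$ is nonsingular if its generators $u_1,\ldots,u_r$ are part of a basis of $N$. We think of the generators as the columns of a matrix. The relative interior of a cone $\sigma$ is denoted by $\sigma^\circ$.

A {\bf column addition} replaces a generator $u_i$ of $\sigma$ by $u_i+u_j$, for some $j\ne i$. A {\bf transform} of $\sigma$ is a cone obtained from $\sigma$ by finitely many column additions and passages to faces. It is nonsingular and contained in $\sigma$.

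Suppose that $\Sigma$ is a nonsingular fan and $0\ne\gamma\in\Sigma$. Let $b_\gamma$ be the sum of the generators of $\gamma$. The {\bf star subdivision} of $\Sigma$ with center $\gamma$ replaces each cone containing $\gamma$ by the cones obtained from it by substituting $b_\gamma$ for one generator of $\gamma$, together with their faces. It corresponds to blowing up the orbit closure of $\gamma$. The result of finitely many such operations is an {\bf iterated star subdivision}.

The goal of the section is the following statement.

\begin{Theorem}\label{TheoremCones}
Suppose that $\mathcal P$ is a finite set of nonsingular cones in $N_{\bf R}$, which may have any dimensions and may overlap in any way. Then there exists a nonsingular fan $\Delta$, whose support is the union of the cones of $\mathcal P$, such that each $\sigma\in\mathcal P$ is a union of cones of $\Delta$, and each cone of $\Delta$ contained in $\sigma$ is a transform of $\sigma$.
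\end{Theorem}

\begin{Remark}\label{RemarkBasic}
\begin{enumerate}
\item A transform of a transform of $\sigma$ is a transform of $\sigma$.
\item Suppose that $\sigma=\tau+\kappa$, where $\tau$ and $\kappa$ are faces with no common generator. If $\tau'$ is a transform of $\tau$, then $\tau'+\kappa$ is a transform of $\sigma$.
\item Suppose that $\Sigma'$ is an iterated star subdivision of $\Sigma$. Then each cone of $\Sigma'$ contained in a cone $\sigma\in\Sigma$ is a transform of $\sigma$.
\item Each transform of a cone of $\Sigma$ belongs to an iterated star subdivision of $\Sigma$ with two dimensional centers.
\end{enumerate}
\end{Remark}

\begin{proof}
Statements 1 and 2 are immediate. For 3, substituting $b_\gamma$ for a generator of $\gamma$ amounts to adding the other generators of $\gamma$ to it. For 4, the cone obtained by adding $u_j$ to $u_i$ belongs to the star subdivision with center $\langle u_i,u_j\rangle$.
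\end{proof}

\begin{Lemma}\label{LemmaCut}
Suppose that $\Sigma$ is a nonsingular fan, and that $P_1,\ldots,P_s$ are rational polyhedral cones, which may contain lines. Then $\Sigma$ has an iterated star subdivision, each cone $\delta$ of which meets each $P_a$ in a face of $\delta$.
\end{Lemma}

\begin{proof}
The property persists under subdivision, and an intersection of faces is a face. So it suffices to treat one half space $\ell\ge0$, where $\ell$ is an integral linear form.

Call $\langle u,v\rangle\in\Sigma$ mixed if $\ell(u)>0>\ell(v)$, and call $\ell(u)-\ell(v)$ its weight. Take as center a mixed cone $\langle u,v\rangle$ of the largest weight $w$. A new mixed cone has generators $u+v$ and $z$, where $z$ is a generator of an old cone containing $u$ and $v$. If $\ell(u+v)>0>\ell(z)$, then $\langle u,z\rangle$ was mixed, and
$$
\ell(u+v)-\ell(z)<\ell(u)-\ell(z)\le w.
$$
The opposite signs are treated in the same way, using $v$. Thus the number of mixed cones of weight $w$ drops, and no larger weight appears. After finitely many steps there are no mixed cones. Then $\ell$ does not change sign on any cone, as required.
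\end{proof}

We will use the matrix factorization theorem in the following form.

\begin{Theorem}[Theorem 2.1 of \cite{CS}, and \cite{K}]\label{TheoremCS}
Suppose that $\tau$ and $\tau'$ are nonsingular cones of dimension $r$ in a lattice of rank $r$, and that $v\in\tau\cap\tau'$ lies in no proper rational subspace. Then $\tau$ and $\tau'$ have a common transform which contains $v$.
\end{Theorem}

To translate from \cite{CS}, use Lemma \ref{LemmaCut} to assume that $\tau'\subset\tau$. Let $A$ be the matrix whose columns are the generators of $\tau'$, written in the basis of generators of $\tau$. The permissible column additions of $A$ are column additions on $\tau'$ which retain $v$. The permissible row subtractions of $A$ are column additions on $\tau$. When $A$ has become the identity, the two cones are equal.

\begin{Lemma}\label{LemmaCover}
Suppose that $\sigma$ and $\sigma'$ are nonsingular cones in $N_{\bf R}$. Then $\sigma\cap\sigma'$ is a finite union of common transforms of $\sigma$ and $\sigma'$.
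\end{Lemma}

\begin{proof}
We use induction on $n$. The zero cone is a common transform, which settles the case $n=0$. Since the unit sphere is compact, it suffices to show that each nonzero $v\in\sigma\cap\sigma'$ has a neighborhood in $\sigma\cap\sigma'$ which is covered by finitely many common transforms. Let $L$ be the smallest rational subspace containing $v$.

By Lemma \ref{LemmaCut} and Remark \ref{RemarkBasic}, each of $\sigma$ and $\sigma'$ is a finite union of transforms which meet $L$ in faces. Those which do not contain $v$ miss a neighborhood of $v$. Treating the remaining pairs one at a time, we may assume that $\tau=\sigma\cap L$ and $\tau'=\sigma'\cap L$ are faces. By the minimality of $L$, a rational cone in $L$ which contains $v$ spans $L$, and contains $v$ in its relative interior. In particular, the generators of $\tau$, and those of $\tau'$, are bases of $N\cap L$.

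Write $\sigma=\tau+\kappa$ and $\sigma'=\tau'+\kappa'$, where $\kappa$ and $\kappa'$ are spanned by the remaining generators. By Theorem \ref{TheoremCS}, $\tau$ and $\tau'$ have a common transform $\tau''$ containing $v$. It is a neighborhood of $v$ in $L$. Hence $\tau''+\kappa$ is a transform of $\sigma$ and a neighborhood of $v$ in $\sigma$. The same holds for $\tau''+\kappa'$ and $\sigma'$. So we may assume that
$$
\tau=\tau'=\langle t_1,\ldots,t_r\rangle.
$$

Let $\pi:N\rightarrow N/(N\cap L)$ be the projection. The cones $\pi(\sigma)$ and $\pi(\sigma')$ are nonsingular. Their generators are the images of the generators of $\kappa$ and $\kappa'$. By induction, $\pi(\sigma)\cap\pi(\sigma')$ is a finite union of common transforms. Fix one of them, $\overline\rho$. Lifting the operations which produce $\overline\rho$, we obtain transforms
$$
\rho=\langle w_1,\ldots,w_s\rangle \mbox{ of }\kappa,\qquad
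\rho'=\langle w_1',\ldots,w_s'\rangle \mbox{ of }\kappa'
$$
with image $\overline\rho$, numbered so that $\pi(w_j)=\pi(w'_j)$. There are integers $c_{ij}$ with $w_j'-w_j=\sum_i c_{ij}t_i$. Set
\begin{equation}\label{eq2}
w_j''=w_j+\sum_i\max\{c_{ij},0\}\,t_i=w_j'+\sum_i\max\{-c_{ij},0\}\,t_i.
\end{equation}
Then $\theta=\tau+\langle w_1'',\ldots,w_s''\rangle$ is obtained by column additions from $\tau+\rho$, and also from $\tau+\rho'$. So $\theta$ is a common transform of $\sigma$ and $\sigma'$.

A point $x\in\pi^{-1}(\overline\rho)$ has a unique expression $x=y+\sum_j a_jw_j''$ with $y\in L$ and $a_j\ge 0$. The vector $y$ depends continuously on $x$, and it is $v\in\tau^\circ$ when $x=v$. Thus $\theta$ is a neighborhood of $v$ in $\pi^{-1}(\overline\rho)$. The finitely many sets $\pi^{-1}(\overline\rho)$ cover $\sigma\cap\sigma'$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{LemmaPartition}
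Suppose that $P$ is a cone of dimension $d$ which is contained in each of the nonsingular cones $\sigma_1,\ldots,\sigma_m$. Then $P$ is a finite union of $d$ dimensional common transforms of $\sigma_1,\ldots,\sigma_m$, whose relative interiors are pairwise disjoint.
\end{Lemma}

\begin{proof}
Lemma \ref{LemmaCover} and induction on $m$ show that $\sigma_1\cap\cdots\cap\sigma_m$ is a finite union of common transforms. Apply Lemma \ref{LemmaCut} to each of these and to $P$, and pass to the faces which lie in $P$. This writes $P$ as a finite union of common transforms. Those of dimension less than $d$ are nowhere dense in $P$, so the ones of dimension $d$ already cover $P$. Call them $\rho_1,\ldots,\rho_s$.

For each $a$, use Lemma \ref{LemmaCut} to subdivide $\rho_a$ into $d$ dimensional transforms which meet each of $\rho_1,\ldots,\rho_{a-1}$ in a face. Discard those which are contained in one of $\rho_1,\ldots,\rho_{a-1}$. The relative interior of a remaining cone is disjoint from $\rho_1\cup\cdots\cup\rho_{a-1}$. So the remaining cones, for $1\le a\le s$, have disjoint relative interiors, and they still cover $P$.
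\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremCones}]
We use induction on the largest dimension $d$ of a cone of $\mathcal P$. The case $d=0$ is trivial.

Choose finitely many rational hyperplanes, including the coordinate hyperplanes, such that each cone of $\mathcal P$ is an intersection of closed half spaces bounded by them. They cut $N_{\bf R}$ into a complete fan $\Pi$, and each cone of $\mathcal P$ is a union of cones of $\Pi$.

For each $P\in\Pi$ which lies in some cone of $\mathcal P$, apply Lemma \ref{LemmaPartition} to $P$ and to all of the cones of $\mathcal P$ which contain $P$. Let $\mathcal Q$ be the set of all cones obtained, and let $\mathcal Q_d$ consist of those of dimension $d$. Then:
\begin{enumerate}
\item[(a)] Each $\sigma\in\mathcal P$ is a union of cones of $\mathcal Q$ which are transforms of $\sigma$.
\item[(b)] If $\rho\in\mathcal Q_d$, then $\rho^\circ$ meets no other cone of $\mathcal Q$.
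\end{enumerate}
To see (b), let $P$ be the $d$ dimensional cone of $\Pi$ from which $\rho$ was obtained. The set $\rho^\circ$ is open in $P^\circ$. So it meets no other cone of $\Pi$ of dimension at most $d$. It also meets no other cone obtained from $P$, as each of these is the closure of a relative interior which is disjoint from $\rho^\circ$.

Let $\mathcal P'$ consist of the cones of $\mathcal Q$ of dimension less than $d$, and the proper faces of the cones of $\mathcal Q_d$. By induction, the theorem holds for $\mathcal P'$. Let $\Delta'$ be the resulting fan. For $\rho\in\mathcal Q_d$, the relative boundary $\partial\rho$ is a union of cones of $\Delta'$. Define
$$
\Delta=\Delta'\cup\{\delta+\langle b_\rho\rangle\mid \rho\in\mathcal Q_d,\ \delta\in\Delta',\ \delta\subset\partial\rho\}.
$$

Consider one of the added cones. Since $\delta$ is convex, it lies in a facet $\varphi$ of $\rho$. As $\varphi\in\mathcal P'$, the cone $\delta$ is a transform of $\varphi$. The cone $\varphi+\langle b_\rho\rangle$ is obtained from $\rho$ by adding the generators of $\varphi$ to the remaining generator. By Remark \ref{RemarkBasic}, $\delta+\langle b_\rho\rangle$ is a transform of $\rho$. In particular, it is nonsingular.

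Each point of $\rho^\circ$ is uniquely of the form $x+cb_\rho$, with $x\in\partial\rho$ and $c>0$. So the relative interiors of the cones added for $\rho$ partition $\rho^\circ$. By (b), the sets $\rho^\circ$ are disjoint from each other and from the support of $\Delta'$. Thus the cones of $\Delta$ have pairwise disjoint relative interiors. Since $\Delta$ is closed under taking faces, it is a fan.

Each cone of $\mathcal Q$ is now a union of cones of $\Delta$ which are transforms of it. By (a), the same is true of each $\sigma\in\mathcal P$. Any cone of $\Delta$ contained in $\sigma$ is a face of one of these, and so is also a transform of $\sigma$.
\end{proof}

\section{Factorization along subvarieties}

Suppose that $\Delta$ is a nonsingular fan and $\tau\in\Delta$. The codimension of $\tau$ is $n-\dim\tau$, which is the dimension of its orbit closure $V(\tau)$. Let $\mathrm{St}(\tau,\Delta)$ be the subfan consisting of all faces of the cones which contain $\tau$. Its toric variety is an open neighborhood of $V(\tau)$ in $X(\Delta)$.

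The cones $\kappa\in\Delta$ with $\kappa\cap\tau=0$ and $\kappa+\tau\in\Delta$ form the link of $\tau$. They project isomorphically onto the cones of a nonsingular fan $\Delta/\tau$ in the lattice $N/(N\cap{\bf R}\tau)$.

If $\Delta^*$ subdivides $\Delta$, then the {\bf carrier} of $\tau^*\in\Delta^*$ is the smallest cone of $\Delta$ which contains $\tau^*$.

\begin{Definition}\label{DefFact}
Suppose that $\Delta$ and $\Sigma$ are nonsingular fans with the same support. Then $\Delta$ is factorable over $\Sigma$ at $\tau\in\Delta$ if $\mathrm{St}(\tau,\Delta)$ is a subfan of an iterated star subdivision of $\Sigma$.
\end{Definition}

Oda's conjecture in rank $j$ is the statement that any two nonsingular fans with the same support, in a lattice of rank $j$, have a common iterated star subdivision. It is classical for $j\le 2$, and it is Theorem 2 of \cite{TZ} for $j=3$. So the following theorem applies with $d=3$.

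\begin{Theorem}\label{TheoremFans}
Suppose that $\Sigma_1,\ldots,\Sigma_m$ are nonsingular fans in $N_{\bf R}$ with the same support, and that Oda's conjecture holds in all ranks $j\le d$. Then there exists a nonsingular fan $\Delta$ with this support, such that:
\begin{enumerate}
\item For each $i$, every cone of $\Delta$ is a transform of a cone of $\Sigma_i$.
\item For each $i$, $\Delta$ is factorable over $\Sigma_i$ at every cone of codimension at most $d$.
\item $X(\Delta)$ is quasi-projective.
\end{enumerate}
\end{Theorem}

\begin{Lemma}\label{LemmaStable}
Suppose that $\Delta$ is factorable over $\Sigma$ at $\tau$, and that $\Delta^*$ is an iterated star subdivision of $\Delta$. Then there is one iterated star subdivision of $\Sigma$ which contains $\mathrm{St}(\tau^*,\Delta^*)$ for every $\tau^*\in\Delta^*$ whose carrier contains $\tau$.
\end{Lemma}

\begin{proof}
Let $S=\mathrm{St}(\tau,\Delta)$, and let $\Sigma'$ be an iterated star subdivision of $\Sigma$ containing $S$. Follow the sequence from $\Delta$ to $\Delta^*$, and repeat on $\Sigma'$ each step whose center lies in the support $|S|$. The other steps do not change the cones in $|S|$. So at each stage the two fans have a common subfan with support $|S|$.

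If a cone of $\Delta^*$ contains $\tau^*$, then its carrier contains the carrier of $\tau^*$, and hence contains $\tau$. So it lies in $|S|$, and belongs to the final common subfan.
\end{proof}

\begin{Lemma}\label{LemmaStar}
Suppose that $\Delta$ and $\Sigma'$ are nonsingular fans with the same support, that $\tau$ is a cone of both, of codimension $j$, and that Oda's conjecture holds in rank $j$. Then there are iterated star subdivisions $\Delta^*$ of $\Delta$ and $\Sigma''$ of $\Sigma'$, both containing $\tau$, such that
$$
\mathrm{St}(\tau,\Delta^*)=\mathrm{St}(\tau,\Sigma'').
$$
Each center used has a generator in the link of $\tau$ in the fan which is being subdivided.
\end{Lemma}

\begin{proof}
Choose $v\in\tau^\circ$. The image of $x\in N_{\bf R}$ lies in the support of $\Delta/\tau$ if and only if $v+\epsilon x$ lies in the support of $\Delta$ for all small $\epsilon>0$. The same holds for $\Sigma'$. So $\Delta/\tau$ and $\Sigma'/\tau$ have the same support, and therefore have a common iterated star subdivision.

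If $\kappa$ is in the link of $\tau$, then the star subdivision with center $\kappa$ retains $\tau$. It induces on the quotient fan the star subdivision whose center is the image of $\kappa$. Lifting both sequences in this way, we may assume that $\Delta/\tau=\Sigma'/\tau$.

Let $\tau=\langle t_1,\ldots,t_r\rangle$. A ray of the quotient fan lifts to a generator $w$ of the link in $\Delta$, and to a generator $w'$ of the link in $\Sigma'$. Their difference is an integral combination of $t_1,\ldots,t_r$. The star subdivision with center $\langle t_i,w\rangle$ retains $\tau$. Its only effect on the cones containing $\tau$ is to replace $w$ by $w+t_i$. Using such steps in both fans, we make $w$ and $w'$ equal, as in (\ref{eq2}). After this is done for every ray, the two fans have the same cones containing $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremFans}]
Apply Theorem \ref{TheoremCones} to the set of all cones of $\Sigma_1,\ldots,\Sigma_m$. The resulting fan $\Delta$ satisfies 1. By Remark \ref{RemarkBasic}, so does every iterated star subdivision of $\Delta$.

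We next show, by induction on $j\le\min\{d,n\}$, that after star subdivisions $\Delta$ is factorable over every $\Sigma_i$ at every cone of codimension at most $j$. For $j=0$ this is 4 of Remark \ref{RemarkBasic}. Suppose that $j\ge1$, and that $\Delta$ has the property for $j-1$. Let $\Gamma$ be the subfan of cones of $\Delta$ of dimension at most $n-j$.

If $j<n$, we first perform a star subdivision at each cone of $\Delta$ of dimension $n-j+1$. This retains $\Gamma$. We claim that in the resulting fan, and in any further iterated star subdivision which contains $\Gamma$, the following holds:
\begin{equation}\label{eq3}
\mbox{if $\tau\in\Gamma$ has dimension $n-j$, then no ray of its link belongs to $\Gamma$.}
\end{equation}
Suppose that $\langle w\rangle\in\Gamma$ is in the link of $\tau$. All generators of $\tau+\langle w\rangle$ then span rays of $\Delta$, so they are generators of the carrier of $\tau+\langle w\rangle$ in $\Delta$. Hence $\tau+\langle w\rangle$ is a cone of $\Delta$ of dimension $n-j+1$. This is impossible, since all such cones have been subdivided. If $j=n$, then $\Gamma$ has no rays, and (\ref{eq3}) is trivial.

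Now take in turn each pair consisting of an index $i$ and a cone $\tau\in\Gamma$ of dimension $n-j$. By 1 and Remark \ref{RemarkBasic}, $\tau$ belongs to an iterated star subdivision $\Sigma'$ of $\Sigma_i$. Apply Lemma \ref{LemmaStar} to the current fan and $\Sigma'$. This makes the current fan factorable over $\Sigma_i$ at $\tau$. By (\ref{eq3}), none of the centers belongs to $\Gamma$, so $\Gamma$ is retained. By Lemma \ref{LemmaStable}, the pairs treated earlier are not disturbed.

Let $\Delta^*$ be the final fan, and let $\tau^*\in\Delta^*$ have codimension at most $j$. If its carrier in $\Delta$ belongs to $\Gamma$, then $\tau^*$ is one of the cones just treated. Otherwise its carrier has codimension at most $j-1$, and Lemma \ref{LemmaStable} applies. This completes the induction, and gives 2.

It remains to obtain 3. By Lemma \ref{LemmaStable}, further star subdivisions preserve 2. As in the proof of Theorem \ref{TheoremCones}, choose the complete fan $\Pi$ of a hyperplane arrangement so that each cone of $\Delta$ is a union of cones of $\Pi$. Let $\Pi_0$ be its subfan with the same support as $\Delta$. If the hyperplanes are $\ell_a=0$, then $\sum_a|\ell_a|$ is strictly convex on $\Pi$. So $X(\Pi)$ is projective, and its open subset $X(\Pi_0)$ is quasi-projective. By Lemma \ref{LemmaCut}, some iterated star subdivision $\Delta^*$ of $\Delta$ refines $\Pi_0$. In the sequence
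$$
X(\Delta^*)\rightarrow X(\Pi_0)\rightarrow X(\Delta)
$$
the composite is projective and the second arrow is separated. So the first arrow is projective, and $X(\Delta^*)$ is quasi-projective.
\end{proof}

\begin{Theorem}\label{TheoremGeom}
Suppose that $X_1,\ldots,X_m$ are nonsingular complete toric varieties over a field $k$, with the same torus and with function field $K$. Then there exist a nonsingular projective toric variety $Z$ and morphisms $Z\rightarrow X_i$, each of which is factorable along every point of $Z$, and along every orbit closure of dimension at most three.

In particular, suppose that $V$ is any valuation ring of $K$ containing $k$. Then the local ring of $Z$ dominated by $V$ is obtained, for each $i$, by monoidal transforms from the local ring of $X_i$ dominated by $V$.
\end{Theorem}

\begin{proof}
Apply Theorem \ref{TheoremFans} with $d=3$ to the fans of the $X_i$, and let $Z=X(\Delta)$. It is complete and quasi-projective, hence projective. By 1 of that theorem and 4 of Remark \ref{RemarkBasic}, each invariant affine open subset of $Z$ is an open subset of an iterated blow up of $X_i$. By 2, so is the neighborhood $X(\mathrm{St}(\tau,\Delta))$ of $V(\tau)$, whenever $\dim V(\tau)\le3$. For the last statement, localize the sequence of blow ups at the centers of $V$.
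\end{proof}

\begin{Theorem}\label{TheoremFour}
Suppose that the varieties of Theorem \ref{TheoremGeom} have dimension four, and that $r$ is a positive integer. Then $Z$ can be chosen so that each $Z\rightarrow X_i$ is factorable along every connected union of at most $r$ invariant prime divisors.
\end{Theorem}

\begin{proof}
The fan $\Delta$ of Theorem \ref{TheoremGeom} is factorable over each $\Sigma_i$ at every ray. Let $C$ be the simplicial complex whose simplices are the nonzero cones of $\Delta$, and fix a geometric realization of $C$. Performing star subdivisions at all cones, in order of decreasing dimension, corresponds to the barycentric subdivision of $C$, and carriers correspond to carriers. Let $\Delta^*$ be the result of doing this $s$ times. We choose $s$ so large that $r$ times the mesh of the subdivided complex is less than a Lebesgue number of the covering of $C$ by the open stars of its vertices.

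A connected union of at most $r$ invariant prime divisors of $X(\Delta^*)$ corresponds to a set of at most $r$ vertices which is connected by edges. This set lies in the open star of one vertex of $C$. So the carriers of the corresponding rays of $\Delta^*$ all contain one ray of $\Delta$. By Lemma \ref{LemmaStable}, the stars of these rays lie in one iterated star subdivision of $\Sigma_i$. We take $Z=X(\Delta^*)$.
\end{proof}

The hypothesis on $d$ in Theorem \ref{TheoremFans} cannot be avoided.

\begin{Theorem}\label{TheoremConverse}
Suppose that $n>d$, and that any two complete nonsingular fans of rank $n$ have a common nonsingular subdivision which is factorable over both at every cone of codimension $d$. Then Oda's conjecture holds for complete fans of rank $d$.
\end{Theorem}

\begin{proof}
Let $A_1$ and $A_2$ be complete nonsingular fans of rank $d$, and let $B$ be one of rank $n-d$. Let $\Delta$ be the subdivision provided for the fans $\Sigma_i=A_i\times B$. It has a cone $\tau$ of dimension $n-d$ inside a cone $\tau_0$ of $0\times B$. Let $\Sigma'$ be an iterated star subdivision of $\Sigma_i$ containing $\mathrm{St}(\tau,\Delta)$. The complete fan $\Delta/\tau$ is a subfan of $\Sigma'/\tau$, so the two are equal.

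Follow the carriers of $\tau$ through the sequence from $\Sigma_i$ to $\Sigma'$. They all have the same span as $\tau_0$. Consider a step with center $\gamma$. If $\gamma$ is a face of the current carrier, or if no cone contains both, then the quotient fan of the carrier does not change. Otherwise it undergoes the star subdivision whose center is the image of $\gamma$. Thus $\Delta/\tau$ is an iterated star subdivision of $\Sigma_i/\tau_0=A_i$, for $i=1$ and $i=2$.
\end{proof}

Since Theorem \ref{TheoremCones} allows arbitrary overlaps, it also applies to varieties which are not toric. We use the correspondence of \cite{KKMS} between subdivisions of a conical complex and proper toroidal modifications.

\begin{Theorem}\label{TheoremToroidal}
Suppose that $Y$ is a nonsingular variety over an algebraically closed field, with a simple normal crossings divisor $D=D_1+\cdots+D_r$. Suppose that $X_1,\ldots,X_m$ are the modifications of $Y$ given by nonsingular subdivisions $\Sigma_1,\ldots,\Sigma_m$ of the conical complex $\Sigma_Y$ of $(Y,D)$. Then there is a nonsingular variety $Z$, proper and birational over each $X_i$, with the following property. For each $i$, every point of $Z$ has a neighborhood which is an open subset of a variety obtained from $X_i$ by blowing up nonsingular centers of codimension two.
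\end{Theorem}

\begin{proof}
Map $\Sigma_Y$ to ${\bf R}^r$ by sending the generator of the ray of $D_a$ to the $a$-th basis vector. Each cone is mapped isomorphically onto a coordinate cone, and its lattice is preserved. Apply Theorem \ref{TheoremCones} to the images of all cones of $\Sigma_Y,\Sigma_1,\ldots,\Sigma_m$, and pull the resulting fan back to each cone of $\Sigma_Y$. These subdivisions agree on common faces. They form a nonsingular subdivision of $\Sigma_Y$, each cone of which is a transform of a cone of $\Sigma_i$, for each $i$.

Let $Z$ be the associated modification. The proof of 4 of Remark \ref{RemarkBasic} is valid in a conical complex, where a star subdivision with a two dimensional center is the blow up of the closure of a stratum of codimension two. So the open subset of $Z$ attached to any one cone has the stated property, and these open subsets cover $Z$.
\end{proof}

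\end{document}
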